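\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cc{\mathbf{c}}
\def\dd{\mathbf{d}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Quasi-Cartan companions and torsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seven proved that, for an acyclic skew-symmetric initial seed, the Gram matrix of the $\cc$-vectors of any seed is an admissible quasi-Cartan companion of its exchange matrix. His proof starts from two substantial theorems: $\cc$-vectors are sign coherent, and they are real roots. We give a short proof which assumes no result on cluster algebras and obtains both of these theorems along the way. It is an induction with one hypothesis, namely that the $\cc$-vectors of a seed freely generate the monoid spanned by the signed dimension vectors of a torsion pair of quiver representations.
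\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An acyclic quiver has both a skew-symmetric exchange matrix and a symmetric Cartan matrix. Seven \cite{S1} showed that the symmetric matrix survives mutation: every quiver in the mutation class has an admissible quasi-Cartan companion, which can be read off from the $\cc$-vectors. In this paper, we derive his theorem directly from the first properties of quiver representations.

We begin with the terminology, keeping the conventions of \cite{S1}. A non-zero vector of $\ZZ^n$ is \emph{sign coherent} if its entries are all $\geq 0$ or all $\leq 0$; its sign $\sgn$ is then $+1$ or $-1$. A \emph{$Y$-seed} $(\cc,B)$ consists of a tuple $\cc=(\cc_1,\dots,\cc_n)$ of sign coherent vectors and a skew-symmetric $n\times n$ integer matrix $B$. We call an index $i$ \emph{positive} or \emph{negative} according to the sign of the \emph{$\cc$-vector} $\cc_i$. Put $[b]_+=\max(b,0)$. The \emph{mutation} $\mu_k(\cc,B)=(\cc',B')$ \cite{FZ} negates $\cc_k$, negates the $k$-th row and column of $B$, and for $i,j\neq k$ sets
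\begin{equation}
\label{eq:mutation}
\begin{aligned}
\cc'_j&=\cc_j+[\sgn(\cc_k)B_{k,j}]_+\,\cc_k,\\
B'_{i,j}&=B_{i,j}+[B_{i,k}]_+[B_{k,j}]_+-[-B_{i,k}]_+[-B_{k,j}]_+ .
\end{aligned}
\end{equation}

The \emph{diagram} $\Gamma(B)$ has vertices $1,\dots,n$ and an edge $i\to j$ whenever $B_{j,i}>0$. We fix a skew-symmetric integer matrix $B_0$ whose diagram is \emph{acyclic}, i.e.\ has no closed directed walk. The \emph{initial seed} consists of the standard basis $e_1,\dots,e_n$ and $B_0$. The generalized Cartan matrix $A_0$ has diagonal entries $2$ and off-diagonal entries $-|(B_0)_{i,j}|$. A vector $\alpha$ with $\alpha^TA_0\alpha=2$ gives a reflection $s_\alpha(x)=x-(\alpha^TA_0x)\alpha$, which preserves the form $x^TA_0y$. The \emph{real roots} are the images of the $e_i$ under the Weyl group, the group generated by the $s_{e_i}$. The following theorem is quoted in \cite{S1}; here it will be proved.

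\begin{theorem}[\cite{DWZ,ST}]
\label{th:roots}
Every sequence of mutations of the initial seed produces a $Y$-seed, and its $\cc$-vectors are real roots.
\end{theorem}

A \emph{quasi-Cartan companion} of $B$ is a symmetric matrix $A$ with $A_{i,i}=2$ and $|A_{i,j}|=|B_{i,j}|$ for $i\ne j$. Given $A$, an edge $\{i,j\}$ is \emph{positive} if $A_{i,j}>0$. As in \cite{S1}, paths and cycles of $\Gamma(B)$ are full subgraphs, so they have no chords.\footnote{Theorem~\ref{th:cycles} needs this convention for paths as well as for cycles. Mutating $1\to2\to3\to4$ at $3$ and then at $1$ gives the walk $4\to3\to2\to1$, which has two positive edges and the chord $2\to4$.} The companion is \emph{admissible} if the number of positive edges is odd on each oriented cycle and even on each non-oriented cycle. The next three statements are Theorems~1.2--1.4 of \cite{S1}.

\begin{theorem}
\label{th:admissible}
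Every matrix obtained from $B_0$ by mutations has an admissible quasi-Cartan companion.
\end{theorem}

The companion is given explicitly by the $\cc$-vectors:

\begin{theorem}
\label{th:companion}
Let $(\cc,B)$ be obtained from the initial seed by mutations. Then $A=(\cc_i^TA_0\cc_j)$ is a quasi-Cartan companion of $B$, and for $i\neq j$
\begin{equation}
\label{eq:signs}
A_{j,i}=
\begin{cases}
-|B_{j,i}| & \text{if } \sgn(\cc_i)=\sgn(\cc_j),\\
\sgn(\cc_i)B_{j,i} & \text{if } \sgn(\cc_i)=-\sgn(\cc_j).
\end{cases}
\end{equation}
Thus $A_{j,i}=-|B_{j,i}|$ when $\sgn(B_{j,i})=\sgn(\cc_j)$, and $A_{j,i}=\sgn(\cc_i)B_{j,i}$ when $\sgn(B_{j,i})=-\sgn(\cc_j)$.
\end{theorem}

\begin{theorem}
\label{th:cycles}
For the companion $A$ of Theorem~\ref{th:companion}, the number of positive edges is
\begin{itemize}
\item at most one on each directed path of $\Gamma(B)$,
\item exactly one on each oriented cycle,
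\item even on each non-oriented cycle.
\end{itemize}
Hence $A$ is admissible. Every admissible companion of $B$ has the form $(\epsilon_i\epsilon_jA_{i,j})$ with $\epsilon_i=\pm1$.
\end{theorem}

In the language of \cite{S1}, the positive edges therefore form an admissible cut.

Let us compare our proof with the earlier ones. In \cite{S1}, Theorems~\ref{th:companion} and~\ref{th:cycles} are deduced from Theorem~\ref{th:roots} by a joint induction, with a case analysis of the ways a vertex can be attached to an oriented cycle. The skew-symmetrizable version \cite{S2} quotes the companion property from \cite[Corollary~3.29]{RS} and refers to \cite{S1} for the cycles. The work closest to ours is that of Speyer and Thomas \cite{ST}, from which Theorem~\ref{th:companion} can also be read off; see \cite{NT} for a recent account. They realize the $\cc$-vectors by exceptional sequences in a derived category. To mutate these, they use the braid group action and a reordering argument based on the acyclicity of Hom-Ext quivers. Other proofs of the real root property use quivers with potentials \cite{NC} or semi-invariants \cite{IOTW}.

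Our proof needs none of these theories, and no case analysis of attached vertices. We keep track of one torsion pair and of the monoid spanned by its signed dimension vectors. When this monoid is freely generated by a basis, the Euler form is automatically triangular in that basis (Proposition~\ref{prop:euler}). So no ordering and no vanishing conditions have to be carried through a mutation. We only have to compute the new monoid (Proposition~\ref{prop:mutation}).

Several ingredients are borrowed. Torsion pairs were attached to mutation sequences by Nagao \cite{Na}. The modules $X_i$ below are familiar as minimal extending modules and their duals \cite{BCZ}, and as the bricks which realize $\cc$-vectors in $\tau$-tilting theory \cite{T}. The universal maps in Proposition~\ref{prop:mutation} are module versions of the mutations in \cite{ST,KQ}, and its formula for $B$ is known from \cite{NZ}. The description of $A$ and $B$ by the Euler form is that of \cite{ST}. The shortening of paths and cycles by mutation comes from \cite{S1}, and the uniqueness in Theorem~\ref{th:cycles} is originally \cite[Theorem~2.11]{S3}. What we believe to be new is the use of the monoid as the only inductive hypothesis, with the resulting proofs of the two propositions.

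These propositions occupy Section~\ref{sec:pre}, and the theorems are deduced in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:pre}

Let $Q$ be the acyclic quiver with $[(B_0)_{j,i}]_+$ arrows from $i$ to $j$. A \emph{module} is a finite-dimensional complex representation of $Q$. We write $[M]\in\NN^n$ for the dimension vector of $M$, where $\NN=\{0,1,2,\dots\}$, and $\hom$, $\ext$ for the dimensions of $\Hom$, $\Ext^1$. The Euler form $\langle x,y\rangle=\sum_i x_iy_i-\sum_{i,j}[(B_0)_{j,i}]_+x_iy_j$ satisfies
\begin{equation}
\label{eq:forms}
x^TA_0y=\langle x,y\rangle+\langle y,x\rangle,\qquad
x^TB_0y=\langle x,y\rangle-\langle y,x\rangle .
\end{equation}
We use the following textbook facts \cite[Chapters III, VI, VII]{ASS}.
\begin{itemize}
\item $\langle[M],[N]\rangle=\hom(M,N)-\ext(M,N)$.
\item Every module embeds in an injective module, and quotients of injective modules are injective.
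\item A non-empty class $\cT$ of modules closed under quotients and extensions determines a \emph{torsion pair} $(\cT,\cF)$, where $\cF=\{N:\Hom(\cT,N)=0\}$. The class $\cF$ is closed under submodules and extensions, and $\cT=\{M:\Hom(M,\cF)=0\}$. Every module $M$ has a submodule $tM\in\cT$ with $M/tM\in\cF$.
\end{itemize}

\begin{definition}
\label{def:torsion-basis}
For a torsion pair $(\cT,\cF)$, let $\Lambda(\cT)\subset\ZZ^n$ be the additive monoid generated by the vectors $[M]$ for $M\in\cT$ and $-[M]$ for $M\in\cF$. A basis $\cc$ of $\ZZ^n$ is a \emph{torsion basis} if $\Lambda(\cT)=\NN\cc_1+\dots+\NN\cc_n$ for some torsion pair.
\end{definition}

For example, the standard basis is a torsion basis, with $\cT$ the class of all modules. For the rest of this section we fix a torsion basis $\cc$ and a corresponding pair $(\cT,\cF)$. Since $\cc_i$ is not a sum of two non-zero elements of $\Lambda(\cT)$, it is one of the generators. Hence $\cc_i$ is sign coherent, and we can choose a module $X_i$ with
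\[
\cc_i=[X_i],\ X_i\in\cT\ \text{ ($i$ positive)},\qquad
\cc_i=-[X_i],\ X_i\in\cF\ \text{ ($i$ negative)}.
\]
Let $\ell$ be the linear form with $\ell(\cc_i)=1$ for all $i$. For a linear form we abbreviate $\ell([M])$ to $\ell(M)$. Then $\ell\geq1$ on the non-zero modules of $\cT$, and $\ell\leq-1$ on those of $\cF$.

Vector space duality $D$ gives a torsion pair $(D\cF,D\cT)$ for the opposite quiver, whose matrix is $-B_0$. It has the torsion basis $-\cc$, with modules $DX_i$. So duality exchanges positive and negative indices.

\begin{lemma}
\label{lem:maps}
\textup{(i)} If $i$ is positive and $M\in\cT$, then any non-zero map $f\colon M\to X_i$ is surjective, with kernel in $\cT$.

\textup{(ii)} If $j$ is negative, then any non-zero map to $X_j$ has its cokernel in $\cT$.
\end{lemma}

\begin{proof}
(i) The modules $\im f\neq0$ and $\coker f$ lie in $\cT$, and their values of $\ell$ add up to $1$. So $\coker f=0$. Put $K=\ker f$. The module $M/tK$ is non-zero and lies in $\cT$, so $\ell(K/tK)=\ell(M/tK)-1\geq0$. As $K/tK\in\cF$, we get $K=tK$.

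(ii) By the dual of (i), a non-zero map from $X_j$ to a module of $\cF$ is injective. If $C$ is a proper quotient of $X_j$, the surjection $X_j\to C/tC$ must therefore vanish, so $C=tC$.
\end{proof}

\begin{proposition}
\label{prop:euler}
\textup{(i)} If $i$ is positive and $j$ is negative, then $\langle\cc_i,\cc_j\rangle=0$.

\textup{(ii)} If $i$ and $j$ have the same sign, then $\hom(X_i,X_j)=\delta_{i,j}$, and hence $\langle\cc_i,\cc_j\rangle=\delta_{i,j}-\ext(X_i,X_j)$.

\textup{(iii)} The indices of each sign have a linear order $\prec$ such that $\ext(X_i,X_j)=0$ unless $i\prec j$. In particular, $\langle\cc_i,\cc_i\rangle=1$ for all $i$.
\end{proposition}

\begin{proof}
(i) We have $\Hom(X_i,X_j)=0$, so it suffices to split any exact sequence $0\to X_j\to M\to X_i\to0$. Since $M\ne0$ and $\ell(M)=0$, we have $M\notin\cF$, so $tM\neq0$. Then $tM$ is not contained in $X_j\in\cF$, so the map $tM\to X_i$ is non-zero. By Lemma~\ref{lem:maps}(i) it is surjective, and its kernel $tM\cap X_j$ lies in $\cT\cap\cF=0$. Its inverse splits the sequence.

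In (ii) and (iii) it is enough, by duality, to treat positive indices.

(ii) A non-zero map $X_i\to X_j$ is surjective, and its kernel is a module of $\cT$ with $\ell=0$. So the map is an isomorphism. This forces $i=j$, and shows that $\Hom(X_i,X_i)$ is a division algebra, hence equal to $\mathbb{C}$.

(iii) Take an injective module $I$ containing all the $X_i$, and write $[tI]=\sum a_j\cc_j$ with $a_j\geq0$. Let $i$ be positive. The module $I/tI$ is injective and lies in $\cF$, so $\langle\cc_i,[I/tI]\rangle=0$. By (i) and (ii),
\[
0<\hom(X_i,I)=\langle\cc_i,[I]\rangle=\langle\cc_i,[tI]\rangle
=a_i-\sum_{j\text{ positive}}\ext(X_i,X_j)\,a_j .
\]
Thus, for positive $j$, $\ext(X_i,X_j)\neq0$ implies $a_i>a_j$. Order the positive indices by decreasing $a_i$, breaking ties arbitrarily.
\end{proof}

\begin{proposition}
\label{prop:mutation}
Let $B=(\cc_i^TB_0\cc_j)$ and $(\cc',B')=\mu_k(\cc,B)$. Then $\cc'$ is a torsion basis and $B'=({\cc'_i}^TB_0\cc'_j)$.
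\end{proposition}

\begin{proof}
Since $\mu_k(-\cc,-B)=(-\cc',-B')$, duality allows us to assume that $k$ is positive. Put $X=X_k$. The class
\[
\cT'=\{M\in\cT:\Hom(M,X)=0\}
\]
is closed under quotients and extensions. It gives a torsion pair $(\cT',\cF')$, and $\cF'$ contains $\cF$ and $X$. Define a basis $\dd$ by $\dd_k=-\cc_k$ and, for $j\neq k$,
\[
\dd_j=\cc_j+m_j\cc_k,\qquad
m_j=\begin{cases}
\ext(X_j,X)&\text{if $j$ is positive},\\
\hom(X_j,X)&\text{if $j$ is negative}.
\end{cases}
\]
We show that $\Lambda(\cT')=\sum\NN\dd_j$, and then that $\dd=\cc'$.

\smallskip
\noindent\emph{Step 1: each $\dd_j$ lies in $\Lambda(\cT')$.}
This is clear for $\dd_k=-[X]$. For positive $j\neq k$, a basis of $\Ext^1(X_j,X)$ defines an exact sequence
\[
0\to X^{m_j}\to M\to X_j\to0 .
\]
Its connecting map $\Hom(X^{m_j},X)\to\Ext^1(X_j,X)$ is bijective because $\hom(X,X)=1$. So $\hom(M,X)=\hom(X_j,X)=0$. Thus $M\in\cT'$, and $\dd_j=[M]$.

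For negative $j$, a basis of $\Hom(X_j,X)$ defines a map $f\colon X_j\to X^{m_j}$ for which $\Hom(f,X)$ is bijective. Thus $\coker f\in\cT'$, while $\ker f\in\cF'$, and $\dd_j=[\coker f]-[\ker f]$.

\smallskip
\noindent\emph{Step 2: $\Lambda(\cT')\subset\sum\NN\dd_j$.}
For $x=\sum x_j\cc_j$, put $\lambda(x)=x_k-\sum_{j\ne k}m_jx_j$, so that
\[
x=\sum_{j\neq k}x_j\dd_j-\lambda(x)\dd_k .
\]
Hence a vector $x\in\Lambda(\cT)$ lies in $\sum\NN\dd_j$ as soon as $\lambda(x)\leq0$. We have $\langle\cc_k,\cc_k\rangle=1$, and $\langle\cc_j,\cc_k\rangle\geq-m_j$ for $j\neq k$ by the definition of $m_j$. Therefore
\begin{equation}
\label{eq:key}
\lambda(M)\leq\langle[M],\cc_k\rangle\leq\hom(M,X)\qquad\text{for all }M\in\cT .
\end{equation}
This settles the generators $[M]$ with $M\in\cT'$.

Now let $M\in\cF'$. A non-zero module of $\cT\cap\cF'$ is not in $\cT'$, so by Lemma~\ref{lem:maps}(i) it maps onto $X$ with kernel again in $\cT\cap\cF'$. Applying this repeatedly to $tM$ (taken for $\cT$) gives $-[tM]\in\NN\dd_k$. We may therefore replace $M$ by $M/tM$, and it remains to prove that $\lambda(M)\geq0$ for $M\in\cF$.

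We use induction on the dimension of $M$. Let $M\neq0$ and write $-[M]=\sum x_i\cc_i$ with $x_i\geq0$. This vector has a negative entry, so $x_j>0$ for some negative index $j$. Take the first such $j$ in the order $\prec$. Proposition~\ref{prop:euler} gives
\[
\langle[M],[X_j]\rangle=\sum_i x_i\langle\cc_i,\cc_j\rangle=x_j>0,
\]
so there is a non-zero map $f\colon M\to X_j$. By Lemma~\ref{lem:maps}(ii) and \eqref{eq:key},
\[
\lambda(\coker f)\leq\hom(\coker f,X)\leq\hom(X_j,X)=m_j=\lambda(X_j).
\]
Thus $\lambda(\im f)\geq0$. Also $\lambda(\ker f)\geq0$ by induction, so $\lambda(M)\geq0$.

\smallskip
\noindent\emph{Step 3: comparison with \eqref{eq:mutation}.}
We check that $m_j=[B_{k,j}]_+$, using \eqref{eq:forms} and Proposition~\ref{prop:euler}. For positive $j$ we have $B_{k,j}=m_j-\ext(X,X_j)$, and one of the two terms vanishes, as required. For negative $j$ we have $\langle\cc_k,\cc_j\rangle=0$, so $B_{k,j}=-\langle\cc_j,\cc_k\rangle\leq m_j$. Since $\dd$ is a torsion basis by Steps 1 and 2,
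\[
1=\langle\dd_j,\dd_j\rangle=1+m_j(m_j-B_{k,j}).
\]
So $m_j$ equals one of the numbers $0$ and $B_{k,j}$, and is at least as large as both. Hence $\dd=\cc'$. Finally, ${\cc'_k}^TB_0\cc'_j=-B_{k,j}$, and for $i,j\neq k$
\[
{\cc'_i}^TB_0\cc'_j=B_{i,j}+B_{i,k}[B_{k,j}]_++[-B_{i,k}]_+B_{k,j}=B'_{i,j},
\]
where the last equality follows from $b=[b]_+-[-b]_+$.
\end{proof}

\section{Proofs of main results}
\label{sec:proof}

Starting from the initial seed, Proposition~\ref{prop:mutation} shows that every sequence of mutations is defined and produces a $Y$-seed $(\cc,B)$ in which $\cc$ is a torsion basis and $B=(\cc_i^TB_0\cc_j)$. From now on, a seed means one of these.

\begin{proof}[Proof of Theorem~\ref{th:companion}]
By \eqref{eq:forms},
\[
A_{j,i}=\langle\cc_j,\cc_i\rangle+\langle\cc_i,\cc_j\rangle,\qquad
B_{j,i}=\langle\cc_j,\cc_i\rangle-\langle\cc_i,\cc_j\rangle .
\]
Now apply Proposition~\ref{prop:euler}. It gives $A_{i,i}=2$. If $i\neq j$ have the same sign, then both brackets are $\leq0$ and one of them vanishes, so $A_{j,i}=-|B_{j,i}|$. If $i$ is positive and $j$ is negative, then $\langle\cc_i,\cc_j\rangle=0$, so $A_{j,i}=B_{j,i}$. In the opposite case $\langle\cc_j,\cc_i\rangle=0$, so $A_{j,i}=-B_{j,i}$.
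\end{proof}

Next we record how $A$ changes under mutation. The outcome is the rule of \cite{BGZ}, in the signed form used in \cite{S1}.

\begin{lemma}
\label{lem:rule}
Let $(\cc',B')=\mu_k(\cc,B)$ be seeds, with companions $A'$ and $A$. Then each $\cc'_i$ is $\cc_i$ or $s_{\cc_k}(\cc_i)$. For distinct $i,j\neq k$ we have:

\textup{(i)} $A'_{i,k}=\sgn(\cc_k)\sgn(B_{k,i})A_{i,k}$;

\textup{(ii)} if $i\to k\to j$, then $A'_{i,j}=A_{i,j}-A_{i,k}A_{k,j}$ and $B'_{j,i}=B_{j,i}+B_{j,k}B_{k,i}$;

\textup{(iii)} if neither $i\to k\to j$ nor $j\to k\to i$, then $A'_{i,j}=A_{i,j}$ and $B'_{j,i}=B_{j,i}$.
\end{lemma}

\begin{proof}
Put $s=s_{\cc_k}$, so that $\cc'_k=-\cc_k=s(\cc_k)$. Let $i\neq k$. If $\sgn(\cc_k)B_{k,i}\leq0$, then $\cc'_i=\cc_i$. If $\sgn(\cc_k)B_{k,i}\geq0$, then $A_{k,i}=-|B_{k,i}|$ by Theorem~\ref{th:companion}, so $\cc'_i=s(\cc_i)$. As $s$ preserves the form, (i) follows. In (ii) exactly one of $\cc_i,\cc_j$ is reflected, and in (iii) both are reflected or both are kept. This gives the values of $A'_{i,j}$. Those of $B'_{j,i}$ are read from \eqref{eq:mutation}.
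\end{proof}

The reflection in a real root belongs to the Weyl group. So the lemma shows inductively that all $\cc$-vectors are real roots, which completes the proof of Theorem~\ref{th:roots}.

\begin{proof}[Proof of Theorems~\ref{th:cycles} and~\ref{th:admissible}]
By \eqref{eq:signs}, an edge $i\to j$ is positive exactly when $i$ is positive and $j$ is negative. So two consecutive edges $i\to k\to j$ are never both positive. Let $Z$ be a directed path or a cycle. We use induction on its number of vertices, for all seeds at once. There is nothing to prove for a path with at most one edge.

Suppose that $Z$ is a triangle. Label it so that $i\to k\to j$, and mutate at $k$. Both $A$ and $A'$ are companions, so squaring $|A'_{i,j}|=|B'_{j,i}|$ and using Lemma~\ref{lem:rule}(ii) gives
\[
(-A_{i,j})(-A_{i,k})(-A_{k,j})=B_{j,i}B_{j,k}B_{k,i}.
\]
The right side is negative exactly when $j\to i$. So the number of positive edges is odd exactly when $Z$ is oriented. This number cannot be three, since $i\to k\to j$.

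Suppose next that $Z$ is not a triangle and contains edges $i\to k\to j$. Then $i$ and $j$ are not adjacent, and they are the only neighbours of $k$ in $Z$. Mutate at $k$ and omit $k$ from $Z$. By Lemma~\ref{lem:rule}, this replaces $i\to k\to j$ by an edge $i\to j$ with $A'_{i,j}=-A_{i,k}A_{k,j}$, and changes nothing else in $Z$. The new edge is positive exactly when one of the two old edges was. We obtain a shorter path or cycle of the same kind with the same number of positive edges, and the induction applies.

The remaining possibility is a cycle with at least four vertices, each a source or a sink of $Z$. Mutate at one of them. This reverses its two edges in $Z$ and, by Lemma~\ref{lem:rule}(i), changes the sign of both or of neither. The rest of $Z$ is unchanged. The cycle is still non-oriented, the parity is the same, and we are in the previous case.

Thus $A$ is admissible, which proves Theorem~\ref{th:admissible}. Let $S$ be another admissible companion, and give each edge the sign $S_{i,j}/A_{i,j}$. The product of these signs is $1$ around every cycle. By cutting at repeated vertices and along chords, it is $1$ around every closed walk in the underlying graph. Hence there are $\epsilon_i=\pm1$ with $S_{i,j}=\epsilon_i\epsilon_jA_{i,j}$.
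\end{proof}

\begin{remark}
The proofs are now complete. A reader who grants Theorem~\ref{th:roots} for all acyclic matrices, as \cite{S1} does, can replace Section~\ref{sec:pre} by the following direct proof of Theorem~\ref{th:companion}.

For adjacent indices we argue as in \cite[Proposition~2.3]{S1}. If $\sgn(\cc_j)B_{j,i}>0$, then $\cc_i$, $\cc_j$ and $\cc_i+|B_{j,i}|\cc_j$ are $\cc$-vectors. All three satisfy $x^TA_0x=2$, whence $A_{i,j}=-|B_{j,i}|$. Up to exchanging $i$ and $j$, this covers every edge except $i\to j$ with $i$ positive and $j$ negative. For such an edge, $\mu_j$ negates $\cc_j$ and fixes $\cc_i$, so the first case gives $A_{i,j}=|B_{j,i}|$. Thus \eqref{eq:signs} holds on edges.

Now let $i\neq j$ and $B_{i,j}=0$. This is the case for which \cite{S1} needs its analysis of cycles. Mutation at $i$ or $j$ negates one of $\cc_i,\cc_j$ and fixes the other, so we may assume that $i$ is positive and $j$ is negative. Adjoin to $B_0$ an index $r=n+1$ with $(B_0)_{r,a}=1$ for all $a\leq n$. The diagram stays acyclic. (A frozen vertex of this kind is used in \cite{Ne}.) Perform the same mutations as before, and let $h_a$ be the sum of the entries of $\cc_a$. By \eqref{eq:mutation} and induction, the old vectors and entries are unaffected, $\cc_r=e_r$, and $B_{r,a}=h_a=-A_{r,a}$ for $a\le n$. A further mutation at $r$ gives $\cc'_i=\cc_i+h_ie_r$ and $\cc'_j=\cc_j$, with
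\[
B'_{j,i}=-h_ih_j>0,\qquad A'_{j,i}=A_{j,i}-h_ih_j .
\]
Now $i$ and $j$ are adjacent, so $A'_{j,i}=B'_{j,i}$. Hence $A_{j,i}=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASS}
I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, Cambridge University Press, 2006.

\bibitem{BCZ}
E.~Barnard, A.~Carroll and S.~Zhu, \emph{Minimal inclusions of torsion classes}, arXiv:1710.08837.

\bibitem{BGZ}
M.~Barot, C.~Geiss and A.~Zelevinsky, \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. (2) \textbf{73} (2006), 545--564.

\bibitem{DWZ}
H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem{FZ}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

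\bibitem{IOTW}
K.~Igusa, K.~Orr, G.~Todorov and J.~Weyman, \emph{Modulated semi-invariants}, arXiv:1507.03051.

\bibitem{KQ}
A.~King and Y.~Qiu, \emph{Exchange graphs and Ext quivers}, Adv. Math. \textbf{285} (2015), 1106--1154.

\bibitem{Na}
K.~Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. \textbf{162} (2013), 1313--1367.

\bibitem{NC}
A.~N\'ajera Ch\'avez, \emph{On the c-vectors of an acyclic cluster algebra}, arXiv:1203.1415.

\bibitem{NZ}
T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012), 217--226.

\bibitem{Ne}
S.~Neville, \emph{Mutation-acyclic quivers are totally proper}, arXiv:2409.17832.

\bibitem{NT}
S.~Neville and H.~Thomas, \emph{A skew-symmetrizable extension of the theory of cyclically ordered quivers}, arXiv:2612.37821.

\bibitem{RS}
N.~Reading and D.~Speyer, \emph{Combinatorial frameworks for cluster algebras}, Int. Math. Res. Not. (2016), 109--173.

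\bibitem{S3}
A.~Seven, \emph{Cluster algebras and semipositive symmetrizable matrices}, arXiv:0804.1456.

\bibitem{S1}
A.~Seven, \emph{Cluster algebras and symmetric matrices}, arXiv:1201.4270.

\bibitem{S2}
A.~Seven, \emph{Cluster algebras and symmetrizable matrices}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2809--2814.

\bibitem{ST}
D.~Speyer and H.~Thomas, \emph{Acyclic cluster algebras revisited}, arXiv:1203.0277.

\bibitem{T}
H.~Treffinger, \emph{On sign coherence of $c$-vectors}, arXiv:1711.01152.

\end{thebibliography}

\end{document}
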